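# Drift estimation for multiscale diffusions: the sharp subsampling threshold, the minimax rate, and adaptation to the unknown scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe the slow variable of a fast/slow diffusion with fast time scale $\epsilon^2$ on $[0,T]$ and estimate the drift parameter of its homogenized limit. Papavasiliou, Pavliotis and Stuart showed that the likelihood subsampled at step $\delta=\epsilon^\alpha$ has the correct limit for $0<\alpha<1$. We show that the subsampled maximum likelihood estimator has error $O(T^{-1/2}+\delta+\epsilon^2/\delta)$, and we compute the leading terms. The sharp range is $\epsilon^2\ll\delta\ll1$ and the optimal step is $\delta\asymp\epsilon$. We then construct an estimator that does not use $\epsilon$ and has error $O(T^{-1/2}+\epsilon)$ for all $\epsilon$ and $T$. Its error improves automatically to $O(T^{-1/2}+\epsilon^2)$ when a first-order drift correction vanishes. Both rates are minimax optimal, and the estimator is asymptotically efficient whenever the term $T^{-1/2}$ dominates.

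## 1. Introduction

Let $z=(x,y)$ solve the Itô system

$$
\begin{aligned}
dx&=(\epsilon^{-1}f_0+f_1)(z)\,dt+\sigma(z)\,dW,\\
dy&=(\epsilon^{-2}g_0+\epsilon^{-1}g_1)(z)\,dt+\epsilon^{-1}\beta(z)\,dW .
\end{aligned}\tag{1}
$$

This is the homogenization problem of [1], with its two Brownian motions combined into one. As $\epsilon\to0$, $x$ converges in law to a diffusion with drift $F$ and diffusion matrix $a$. We suppose that $F=F_{\theta_0}$ belongs to a known family $(F_\theta)$, and we estimate $\theta_0$ from $x$ alone. The coefficients in (1) are unknown.

Put $T=N\delta$, $t_n=n\delta$, $z_n=(x_n,y_n)=z(t_n)$ and $\langle u,v\rangle_a=u^\top a^{-1}v$. The subsampled maximum likelihood estimator $\hat\theta_\delta$ is a measurable maximizer of

$$
\ell_\delta(\theta)=\frac1T\sum_{n=0}^{N-1}\Big(\langle F_\theta(x_n),x_{n+1}-x_n\rangle_{a(x_n)}-\frac\delta2|F_\theta(x_n)|^2_{a(x_n)}\Big).
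$$

### Previous results

**Subsampling.** Papavasiliou, Pavliotis and Stuart [1, Theorem 4.1] proved that $\ell_\delta$ has the correct limit when $\delta=\epsilon^\alpha$, $0<\alpha<1$, and $T$ grows like a power of $1/\epsilon$. They proved consistency for a modified contrast when $a^{-1}F_\theta$ is a gradient [1, Theorem 4.5]. They also computed the bias of the likelihood without subsampling.

Pavliotis and Stuart [2] had obtained the range $\alpha<1$ for motion in a two-scale potential. Their experiments suggested the wider range $\epsilon^2\ll\delta\ll1$. The conjectured optimal step is $\epsilon^{2/3}$; see [4, §1.3].

**Filtered data.** For two-scale potentials with linear parameters, the estimators of [3, 4] are consistent in the iterated limit $T\to\infty$, then $\epsilon\to0$. The filter width may be fixed or equal to $\epsilon^\alpha$ with $0<\alpha<2$. Related estimators treat discrete data [5] and coloured noise [6].

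**Other estimators.** Azencott and coauthors studied subsampling conditions and bias correction for Gaussian and other specific models [7, 8]. When the data converge strongly to a stationary limit, their covariance-based estimators attain the rate of that convergence, using a sampling scheme tuned to it [9]. A minimum distance estimator is shown to be asymptotically normal in [10, 11]. Efficient estimators are known in the different, small-noise regime [12]. A data-driven subsampling rule for the diffusion coefficient is proposed in [13].

### What is new

The following results hold for fully coupled systems (1), in any dimension, with nonlinear parameters and no gradient structure. To my knowledge they are new.

1. Theorem 1 gives a finite-sample expansion of $\hat\theta_\delta$. It yields consistency for all $\epsilon^2\ll\delta\ll1$, the exact limit at the threshold $\delta\asymp\epsilon^2$, and an efficient central limit theorem. It also shows that the optimal step for the drift is $\epsilon$, not $\epsilon^{2/3}$.
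2. Theorem 2 gives a single estimator, independent of $\epsilon$, that attains the minimax rate for every pair $(\epsilon,T)$. It is efficient when the statistical error dominates.
3. Theorem 3 gives the matching lower bounds for all estimators, including those that know $\epsilon$.

The proofs use the corrector method of [14]. The adaptive estimator borrows three ideas. As in [3], it modifies the weight in the score but evaluates the drift along the observed path. As in [15], it combines two sampling steps to cancel a bias. It ends with Le Cam's one-step correction.

## 2. Setting and results

### 2.1 Hypotheses

Each of the state spaces $\mathcal X$ (of dimension $l$) and $\mathcal Y$ is a Euclidean space or a torus. On a torus, increments of $x$ are those of its continuous lift. The norm $|z|$ involves only the Euclidean coordinates.

Let $\mathcal P$ be the space of smooth functions whose derivatives of all orders, including order zero, grow at most polynomially. A subset of $\mathcal P$ is *bounded* if, for each multi-index $\alpha$, its members satisfy a common bound $|\partial^\alpha u|\le C_\alpha(1+|z|)^{q_\alpha}$. A function is *slow* if it depends only on $x$.

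The generator of (1) is $L^\epsilon=\epsilon^{-2}L_0+\epsilon^{-1}L_1+L_2$, where

$$
\begin{aligned}
L_0&=g_0\cdot\nabla_y+\tfrac12\beta\beta^\top:\nabla_y^2,\\
L_1&=f_0\cdot\nabla_x+g_1\cdot\nabla_y+\sigma\beta^\top:\nabla_x\nabla_y,\\
L_2&=f_1\cdot\nabla_x+\tfrac12\sigma\sigma^\top:\nabla_x^2 .
\end{aligned}
$$

With $B_0u=(\nabla_yu)\beta$ and $B_1u=(\nabla_xu)\sigma$, Itô's formula reads

$$du(z)=L^\epsilon u\,dt+(\epsilon^{-1}B_0+B_1)u\,dW.$$

**(H1) Moments.** The coefficients of (1) belong to $\mathcal P$. For every $p<\infty$, $\sup_{0<\epsilon\le1,\,t\ge0}\mathbb E|z(t)|^p<\infty$.

**(H2) Fast mixing and centring.** For each frozen $x$, the diffusion generated by $L_0$ has semigroup $P_t$ and an invariant law $\rho_x$ with all moments. Write $\Pi u(x)=\int u(x,y)\rho_x(dy)$. For $u\in\mathcal P$, the function $P_tu(z)$ is smooth in $(t,z)$ and satisfies $\partial_tP_tu=L_0P_tu$. There is $\lambda>0$ such that

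$$\{e^{\lambda t}(P_tu-\Pi u):t\ge0,\ u\in\mathcal B\}$$

is bounded in $\mathcal P$ whenever $\mathcal B$ is. Finally, $\Pi f_0=0$.

Call $u$ *centred* if $\Pi u=0$. The function $Ru=\int_0^\infty(P_tu-\Pi u)\,dt$ is centred and solves $-L_0Ru=u-\Pi u$. Both $\Pi$ and $R$ preserve bounded sets. Define

$$
\Phi=Rf_0,\qquad \Psi=R(f_1+L_1\Phi),\qquad S=\sigma+B_0\Phi,
$$

$$
F=\Pi(f_1+L_1\Phi),\qquad a=\Pi(SS^\top),\qquad G=\Pi(L_2\Phi+L_1\Psi).
$$

Here $F$ and $a$ are the homogenized coefficients of [1], and $G$ is the first-order drift correction. Put $\bar L=F\cdot\nabla+\frac12a:\nabla^2$.

**(H3) Slow ergodicity.** The operator $\bar L$ has an invariant law $\pi$ with all moments. For slow $\phi$ in a bounded subset of $\mathcal P$, the equation $-\bar L\psi=\phi-\pi(\phi)$ has a slow solution in a bounded subset of $\mathcal P$.

**(H4) Regular model.** The set $\Theta\subset\mathbb R^d$ is compact and convex, and $F=F_{\theta_0}$ with $\theta_0\in\Theta$. The map $(x,\theta)\mapsto F_\theta(x)$ is smooth, and each family $\{\partial_\theta^\alpha F_\theta\}_{\theta\in\Theta}$ is bounded in $\mathcal P$. For some $c_0>0$,

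$$
a\ge c_0\,\mathrm{Id},\qquad \operatorname{dist}(\theta_0,\partial\Theta)\ge c_0,\qquad \pi(|F_\theta-F|_a^2)\ge c_0|\theta-\theta_0|^2\quad(\theta\in\Theta).
$$

The last inequality amounts to identifiability together with nonsingular Fisher information. As in [1], $a$ is known. Our estimators need it only up to a constant factor.

Hypotheses (H1)–(H3) replace the ergodicity, Poisson equation and uniform Poincaré assumptions of [1]. They allow unbounded coefficients and degenerate noise, and they do not require stationarity. Section 8 verifies them for elliptic systems on tori and for the two examples of [1] in dimension one. Exponential mixing is a stronger requirement than solvability of the fast Poisson equation. The remark in Section 4 shows that it is not needed merely to extend [1, Theorem 4.1] to $\alpha<2$.

A *uniform class* is a family of systems with the same model $(F_\theta,a)$ for which (H1)–(H4) hold with common constants and common bounded sets. The true parameter may vary within the class.

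**Convention.** We write $\xi=O(r)$ if $\|\xi\|_{L^p}\le C_pr$ for every $p<\infty$. The constants do not depend on $\epsilon,\delta\in(0,1]$, on $T\ge1$, or on time indices. They are uniform over uniform classes and over test functions in bounded subsets of $\mathcal P$.

### 2.2 The subsampled estimator

Write $\mu(u)=\pi(\Pi u)$, and put

$$
\tau=\delta/\epsilon^2,\qquad \kappa=\min(1,\epsilon^2/\delta),\qquad \eta=T^{-1/2}+\epsilon+\delta,\qquad r=T^{-1/2}+\delta+\kappa .
$$

Since $\epsilon\le\delta+\kappa$, we have $\eta\le2r$. For a slow vector field $h\in\mathcal P$, define

$$
M(h)=\frac1T\int_0^Th(x(t))\cdot S(z(t))\,dW,
$$

$$
q_h(v)=\mu\big(L_1(h\cdot P_v\Phi)-h\cdot L_1P_v\Phi\big),\qquad E_\tau(h)=\frac1\tau\int_0^\tau q_h(v)\,dv .
$$

Set $E_0(h)=q_h(0)$. By (H2), $|q_h(v)|\le Ce^{-\lambda v}$, so $|E_\tau(h)|\le C\kappa$. Linear functionals act on matrix-valued $h$ column by column. Finally, let

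$$
H_\theta=a^{-1}\partial_\theta F_\theta,\qquad H=H_{\theta_0},\qquad I=\pi(H^\top aH),\qquad \ell(\theta)=\tfrac12\pi\big(|F|_a^2-|F_\theta-F|_a^2\big).
$$

The matrix $I\ge c_0\,\mathrm{Id}$ is the Fisher information. Its inverse is the efficient asymptotic covariance when the homogenized diffusion itself is observed continuously [16].

**Theorem 1.** *Assume (H1)–(H4).*

*(a) For every $j\ge0$,*
$$\big\|\theta\mapsto \ell_\delta(\theta)-\ell(\theta)-E_\tau(a^{-1}F_\theta)\big\|_{C^j(\Theta)}=O(\eta).$$

*(b) We have $\hat\theta_\delta-\theta_0=O(r)$.*

*(c) If $\delta\ge\epsilon^2$, then*
$$
\hat\theta_\delta-\theta_0=I^{-1}M(H)+\delta\,b_1+\epsilon\,b_0+\frac{\epsilon^2}{\delta}\,b_{-1}+O\big(r^2+\sqrt{\delta/T}\big),
$$
*where*
$$
b_1=\tfrac12I^{-1}\pi(H^\top\bar LF),\qquad b_0=I^{-1}\pi(H^\top G),\qquad b_{-1}=I^{-1}\int_0^\infty q_H(v)\,dv .
$$

*(d) We have $M(H)=O(T^{-1/2})$. Moreover $\sqrt T\,M(H)\Rightarrow\mathcal N(0,I)$ whenever $\epsilon\to0$ and $T\to\infty$.*

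The quantity $E_0(a^{-1}F_\theta)$ is the bias without subsampling found in [1, Theorem 3.13]. Thus (a) describes the entire transition between that theorem and [1, Theorem 4.1].

**Corollary.** *Let $\epsilon,\delta\to0$ and $T\to\infty$.*

*(i) If $\delta/\epsilon^2\to\infty$, then $\hat\theta_\delta\to\theta_0$ in every $L^p$. If $\delta/\epsilon^2\to\tau_0<\infty$ and $E_{\tau_0}(H)\ne0$, then $\hat\theta_\delta$ is inconsistent.*

*(ii) If $\sqrt T(\delta+\epsilon^2/\delta)\to0$, then $\sqrt T(\hat\theta_\delta-\theta_0)\Rightarrow\mathcal N(0,I^{-1})$.*

*(iii) Suppose $T\ge\epsilon^{-2}$. If $\delta\asymp\epsilon$, the error is $O(\epsilon)$. If $\delta\gg\epsilon$, then $(\hat\theta_\delta-\theta_0)/\delta\to b_1$ in every $L^p$. If $\epsilon^2\ll\delta\ll\epsilon$, then $(\hat\theta_\delta-\theta_0)\delta/\epsilon^2\to b_{-1}$ in every $L^p$.*

In both examples of Section 8, $b_1\ne0$, $b_{-1}\ne0$, and $E_\tau(H)\ne0$ for every finite $\tau$. So the threshold is sharp, and $\delta\asymp\epsilon$ is the only optimal order in (iii).

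### 2.3 An estimator that does not use $\epsilon$

Suppose the path $x$ is observed on $[0,T]$, where $T$ is an integer. Define the statistic

$$
Y_\delta(h;\theta)=\frac1T\sum_{n=0}^{N-1}h(x_n)^\top\Big(x_{n+1}-x_n-\int_{t_n}^{t_{n+1}}F_\theta(x(t))\,dt\Big).
$$

Put $H_{\theta,\theta'}=\int_0^1H_{\theta+s(\theta'-\theta)}\,ds$, so that $F_{\theta'}-F_\theta=aH_{\theta,\theta'}(\theta'-\theta)$.

*Pilot.* Let $j_T=\lfloor\frac12\log_2T\rfloor$. Let $\tilde\theta$ be a measurable minimizer over $\Theta$ of

$$
\Lambda(\theta)=\sum_{j=0}^{j_T}4^{-j}\max_{\theta'\in\Theta}\big|Y_{2^{-j}}(H_{\theta,\theta'};\theta)\big| .
$$

*Correction.* Let $\delta_T$ be the power of $2$ in $(\frac14T^{-1/5},\frac12T^{-1/5}]$. Set

$$
\Gamma(\theta)=2Y_{2\delta_T}(H_\theta;\theta)-Y_{\delta_T}(H_\theta;\theta),\qquad \hat I=\frac1T\int_0^T(H_{\tilde\theta}^\top aH_{\tilde\theta})(x(t))\,dt .
$$

If $\hat I$ is invertible and $|\hat I^{-1}\Gamma(\tilde\theta)|\le\delta_T^2$, put $\theta^*=\tilde\theta+\hat I^{-1}\Gamma(\tilde\theta)$. Otherwise put $\theta^*=\tilde\theta$.

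From now on, **$m=1$ in general, and one may take $m=2$ if $G\equiv0$.** The estimator uses neither $\epsilon$ nor $m$.

**Theorem 2.** *Assume (H1)–(H4). For all $\epsilon\in(0,1]$ and all integers $T\ge1$,*
$$\theta^*-\theta_0=O(T^{-1/2}+\epsilon^m).$$
*If $T\to\infty$ and $\sqrt T\epsilon^m\to0$, then $\sqrt T(\theta^*-\theta_0)\Rightarrow\mathcal N(0,I^{-1})$.*

**Theorem 3.** *Let $\mathcal X$ be a torus, and let $(F_\theta,a)$ be any model satisfying (H4) at some parameter $\bar\theta$. For $m=1,2$ there are a constant $c>0$ and a uniform class $\mathfrak C_m$, with $G\equiv0$ throughout $\mathfrak C_2$, such that*
$$
\inf_{\check\theta}\ \sup_{\mathfrak C_m}\ \mathbb E|\check\theta-\theta_0|\ge c\,(T^{-1/2}+\epsilon^m)\qquad(0<\epsilon\le1,\ T\ge1).
$$
*The infimum is over all estimators based on $(x(t))_{t\le T}$, including those that depend on $\epsilon$.*

The minimax risk is therefore of exact order $T^{-1/2}+\epsilon$ on every uniform class containing $\mathfrak C_1$. It is of exact order $T^{-1/2}+\epsilon^2$ on every uniform class with $G\equiv0$ containing $\mathfrak C_2$.

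## 3. Two lemmas

We use three standard rules.

- **(R1)** By (H1), $u(z(t))=O(1)$ for $u\in\mathcal P$. By the inequalities of Hölder and Minkowski, $O$-bounds can be multiplied, summed and integrated.
- **(R2)** Suppose $\xi$ is adapted and $\xi(t)=O(w(t))$, with $w$ deterministic. The Burkholder–Davis–Gundy and Minkowski inequalities give $\int\xi\,dW=O((\int w^2dt)^{1/2})$.
- **(R3)** Suppose a $C^1$ random field on $\Theta$ or $\Theta^2$ and its gradient are $O(w)$ at each point, with common constants. Then its supremum is $O(w)$. This follows from the Sobolev embedding $W^{1,p}\subset C^0$ for large $p$.

We apply (R3) to expressions that are linear or bilinear in test functions depending smoothly on the parameter. Their parameter derivatives are sums of expressions of the same form, so they satisfy the same bounds.

**Lemma 1.** *Let $0\le s\le t$.*

*(i) For slow $\phi\in\mathcal P$ there is an adapted process $\zeta_\phi=O(1)$, not depending on $s,t$, such that*
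$$
\begin{aligned}
\phi(x(t))-\phi(x(s))={}&\int_s^t\bar L\phi(x(t'))\,dt'+\int_s^t\zeta_\phi\,dW\\
&-\epsilon\big[(\nabla\phi\cdot\Phi)(z(\cdot))\big]_s^t+O\big(\epsilon^2+\epsilon(t-s)\big).
\end{aligned}\tag{2}
$$
*In particular, this increment is $O(\sqrt{t-s}+\epsilon)$ when $t-s\le1$.*

*(ii) For centred $u\in\mathcal P$, with $v=(t-t')/\epsilon^2$,*
$$
\begin{aligned}
u(z(t))={}&P_{(t-s)/\epsilon^2}u(z(s))+\int_s^t(\epsilon^{-1}L_1+L_2)P_vu(z(t'))\,dt'\\
&+\int_s^t(\epsilon^{-1}B_0+B_1)P_vu(z(t'))\,dW(t').
\end{aligned}\tag{3}
$$
*Both integrands are $O(\epsilon^{-1}e^{-\lambda v})$.*

*Proof.* (i) Put $\phi_1=\nabla\phi\cdot\Phi$. Then $L_0\phi_1=-L_1\phi$, and

$$
L_1\phi_1+L_2\phi=(f_1+L_1\Phi)\cdot\nabla\phi+\big(f_0\Phi^\top+\sigma(B_0\Phi)^\top+\tfrac12\sigma\sigma^\top\big):\nabla^2\phi .
$$

Invariance of $\rho_x$ gives $\Pi L_0(\Phi\Phi^\top)=0$, that is,

$$\Pi(f_0\Phi^\top+\Phi f_0^\top)=\Pi\big(B_0\Phi\,(B_0\Phi)^\top\big).$$

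Hence $\Pi(L_1\phi_1+L_2\phi)=\bar L\phi$. Set $\phi_2=R(L_1\phi_1+L_2\phi)$ and $\phi^\epsilon=\phi+\epsilon\phi_1+\epsilon^2\phi_2$. Then

$$L^\epsilon\phi^\epsilon=\bar L\phi+\epsilon(L_2\phi_1+L_1\phi_2)+\epsilon^2L_2\phi_2 .$$

Since $B_0\phi=0$, the functions $(\epsilon^{-1}B_0+B_1)\phi^\epsilon$ are bounded in $\mathcal P$. Itô's formula for $\phi^\epsilon$ gives (2).

(ii) Apply Itô's formula to $t'\mapsto P_{(t-t')/\epsilon^2}u(z(t'))$. The time derivative cancels the term $\epsilon^{-2}L_0$. The bounds follow from (H2) and (R1). ∎

The next lemma is a law of large numbers that holds uniformly in the ratio $\delta/\epsilon^2$. Write $\underline t=t_n$ for $t\in[t_n,t_{n+1})$.

**Lemma 2.** *Let $u,\phi\in\mathcal P$, with $\phi$ slow. Uniformly in $s\in[0,\delta]$,*

$$\frac1T\int_0^Tu(z(t))\,dt=\mu(u)+O(T^{-1/2}+\epsilon),\tag{4}$$

$$\frac1N\sum_{n=0}^{N-1}\phi(x_n)\,u(z(t_n+s))=\mu(\phi u)+O(\eta),\tag{5}$$

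$$\frac1T\int_0^T\phi(x(\underline t))\,u(z(t))\,dt=\mu(\phi u)+O(\eta).\tag{6}$$

*Proof.* Since $u=\Pi u+(u-\Pi u)$, it suffices to treat slow and centred $u$ separately.

*Proof of (4).* For slow $u$, apply (2) on $[0,T]$ to the solution of $-\bar L\psi=u-\pi(u)$. For centred $u$, Itô's formula for $\epsilon^2Ru$ gives $\int_0^Tu\,dt=O(\epsilon^2+\epsilon T+\epsilon\sqrt T)$.

*Proof of (5) for slow $u$.* Apply (2) on each $[t_n,t_n+s]$, multiply by $\phi(x_n)$ and sum. The stochastic integrals combine into one whose integrand is adapted and $O(1)$. Therefore

$$
\frac1N\sum_n\phi(x_n)\big(u(x(t_n+s))-u(x_n)\big)=O\big(\delta+\epsilon+\sqrt T/N\big)=O(\eta).\tag{7}
$$

Take $\phi=1$ in (7), average over $s$, and use (4). This gives $N^{-1}\sum_nu(x_n)=\pi(u)+O(\eta)$. Applying this to $\phi u$ and using (7) again proves (5).

*Proof of (5) for centred $u$.* Let $\nu=\min(1,\tau)$ and $w=\nu\sum_{j\ge0}P_{j\tau}u$. The numbers $\nu\sum_je^{-\lambda j\tau}$ are bounded uniformly in $\tau$. So $w$ is centred, stays in a bounded subset of $\mathcal P$, and satisfies $w-P_\tau w=\nu u$. Hence

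$$
\nu\sum_nu(z_n)=w(z_0)-w(z_N)+\sum_n\big(w(z_{n+1})-P_\tau w(z_n)\big).
$$

Apply (3) to each summand. On one block, the bound $\epsilon^{-1}e^{-\lambda v}$ has integral at most $C\epsilon\nu$, and its square has integral at most $C\nu$. The right side is therefore $O(1+N\epsilon\nu+\sqrt{N\nu})$. Since $N\nu=T/\max(\delta,\epsilon^2)\ge T$,

$$\frac1N\sum_nu(z_n)=O(T^{-1/2}+\epsilon).\tag{8}$$

For general $\phi$ and $s$, (3) gives in the same way

$$
\frac1N\sum_n\phi(x_n)u(z(t_n+s))=\frac1N\sum_n(\phi P_{s/\epsilon^2}u)(z_n)+O(\epsilon+N^{-1/2}).
$$

The functions $\phi P_{s/\epsilon^2}u$ are centred and bounded in $\mathcal P$, so (8) applies to them. As $N\ge T$ and $\mu(\phi u)=0$, this proves (5).

Finally, (6) is the average of (5) over $s$. ∎

## 4. Expansion of the score

Write $Y_\delta(h)=Y_\delta(h;\theta_0)$ and

$$J_\delta(h)=\frac1T\sum_{n=0}^{N-1}h(x_n)\cdot\big(x_{n+1}-x_n-\delta F(x_n)\big).$$

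**Proposition 3.** *For slow $h\in\mathcal P$,*

$$Y_\delta(h)=M(h)+E_\tau(h)+\epsilon\,\pi(h\cdot G)+O\big(\sqrt{\delta/T}+\kappa\eta+\epsilon^m\eta\big),\tag{9}$$

$$J_\delta(h)=Y_\delta(h)+\frac\delta2\,\pi(h\cdot\bar LF)+O\big((\delta+\epsilon)\eta\big).\tag{10}$$

*Proof.* **Step 1: correct the slow variable.** Put

$$\chi=\Phi+\epsilon\Psi+\epsilon^2R(L_2\Phi+L_1\Psi).$$

This function is centred and bounded in $\mathcal P$. By the Poisson equations defining its three terms,

$$d\big(x+\epsilon\chi(z)\big)=\big(F+\epsilon G+O(\epsilon^2)\big)dt+\big(S+O(\epsilon)\big)dW,$$

with adapted remainders. Take the inner product with $h(x(\underline t))/T$ and integrate over $[0,T]$.

By Lemma 1, $h(x(t))-h(x(\underline t))=O(\sqrt\delta+\epsilon)$. So the stochastic integral equals $M(h)+O((\sqrt\delta+\epsilon)T^{-1/2})$. By (6), the term containing $G$ equals $\epsilon\pi(h\cdot G)+O(\epsilon\eta)$. That term is absent when $m=2$. With $h_n=h(x_n)$ and $\chi_n=\chi(z_n)$, we obtain

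$$
\begin{aligned}
Y_\delta(h)={}&M(h)+\epsilon\pi(h\cdot G)-\frac\epsilon T\sum_nh_n\cdot(\chi_{n+1}-\chi_n)\\
&+O\big((\sqrt\delta+\epsilon)T^{-1/2}+\epsilon^2+\epsilon^m\eta\big).
\end{aligned}\tag{11}
$$

**Step 2: sum by parts.** Bounding the sum in (11) term by term gives $\epsilon/\delta$, which is the source of the restriction $\alpha<1$ in [1]. Instead we write

$$
-\frac\epsilon T\sum_nh_n\cdot(\chi_{n+1}-\chi_n)=\frac\epsilon T\sum_n(h_{n+1}-h_n)\cdot\chi_{n+1}+O(\epsilon/T).\tag{12}
$$

**Step 3: evaluate the new sum.** On $[t_n,t_{n+1}]$, put $v=(t_{n+1}-t)/\epsilon^2$. Apply (3) to $h\cdot\chi$. Apply it also to $\chi$, take the inner product with $h_n$, and subtract.

Because $h$ is slow, $P_v(h\cdot\chi)=h\cdot P_v\chi$, so the initial terms cancel exactly. Also $B_0(h\cdot P_v\chi)=h\cdot B_0P_v\chi$. Replacing $\chi$ by $\Phi$ in the $L_1$ terms changes the drift by $O(e^{-\lambda v})$. Thus

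$$
\begin{aligned}
(h_{n+1}-h_n)\cdot\chi_{n+1}={}&\frac1\epsilon\int_{t_n}^{t_{n+1}}\big[L_1(h\cdot P_v\Phi)-h_n\cdot L_1P_v\Phi\big](z(t))\,dt+\int_{t_n}^{t_{n+1}}O(e^{-\lambda v})\,dt\\
&+\int_{t_n}^{t_{n+1}}\Big[\frac{h(x(t))-h_n}{\epsilon}\cdot B_0P_v\chi(z(t))+O(1)\Big]dW,
\end{aligned}
$$

and all integrands are adapted.

Multiply by $\epsilon/T$ and sum over $n$. The second term contributes $O(\epsilon\kappa)$, since $\tau^{-1}\int_0^\tau e^{-\lambda v}dv\le C\kappa$. By (R2), the stochastic integrals contribute $O((\sqrt\delta+\epsilon)T^{-1/2})$. After changing variables from $t$ to $v$, the first term contributes

$$
\frac1\tau\int_0^\tau\frac1N\sum_n\big[L_1(h\cdot P_v\Phi)-h_n\cdot L_1P_v\Phi\big]\big(z(t_n+\delta-\epsilon^2v)\big)\,dv .
$$

The family $e^{\lambda v}P_v\Phi$ is bounded in $\mathcal P$. By (5), the inner average is therefore $q_h(v)+O(\eta e^{-\lambda v})$. So this contribution is $E_\tau(h)+O(\kappa\eta)$.

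Considering the cases $\delta\ge\epsilon^2$ and $\delta<\epsilon^2$ separately gives

$$\epsilon^2\le\kappa\eta,\qquad \epsilon T^{-1/2}\le\sqrt{\delta/T}+\kappa\eta .$$

Together with (11) and (12), this proves (9).

**Step 4: the discretization error.** We have

$$J_\delta(h)-Y_\delta(h)=\frac1T\sum_n\int_{t_n}^{t_{n+1}}h_n\cdot\big(F(x(t))-F(x_n)\big)dt .$$

Insert (2) for each component of $F$. By (5), the drift terms give

$$
\frac1\delta\int_0^\delta(\delta-s)\,\frac1N\sum_nh_n\cdot\bar LF(x(t_n+s))\,ds=\frac\delta2\pi(h\cdot\bar LF)+O(\delta\eta).
$$

The martingale terms give

$$\frac1T\sum_n\int_{t_n}^{t_{n+1}}(t_{n+1}-t)\,h_n\cdot\zeta_F\,dW=O(\delta T^{-1/2}).$$

Since $(\nabla F)\Phi$ is centred, the two boundary terms give $O(\epsilon\eta)$ by (5) and (6). The remainder is $O(\epsilon^2+\epsilon\delta)$. This proves (10). ∎

**Remark.** Summation by parts alone extends [1, Theorem 4.1] to $0<\alpha<2$ in the setting of that paper. The condition $\alpha<1$ enters its proof only through the remainder in [1, Proposition 4.2]. By the proof of that proposition, the remainder equals

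$$-\epsilon\big(\Phi(z_{n+1})-\Phi(z_n)\big)+O(\delta^{3/2}+\epsilon\delta^{1/2}+\epsilon^2).$$

Use (12) with $\Phi$ in place of $\chi$, together with $h_{n+1}-h_n=O(\sqrt\delta+\epsilon)$. The total contribution to the normalized likelihood is then $O(\sqrt\delta+\epsilon/\sqrt\delta+\epsilon^2/\delta+\epsilon/T)$, which tends to zero for $0<\alpha<2$.

## 5. Proof of Theorem 1 and the Corollary

**(a)** Completing the square gives

$$\ell_\delta(\theta)=J_\delta(a^{-1}F_\theta)+\frac1{2N}\sum_n\big(|F|_a^2-|F_\theta-F|_a^2\big)(x_n).\tag{13}$$

By (R2), $M(h)=O(T^{-1/2})$. Proposition 3 therefore gives $J_\delta(h)=E_\tau(h)+O(\eta)$. By (5), the second term in (13) is $\ell(\theta)+O(\eta)$. The same arguments apply to every $\theta$-derivative, so (R3) proves (a).

**(b)** By (a) and $|E_\tau|\le C\kappa$, we have $\|\ell_\delta-\ell\|_{C^2(\Theta)}=O(r)$. Put $\Delta=\hat\theta_\delta-\theta_0$. By (H4) and convexity of $\Theta$,

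$$
0\le\ell_\delta(\hat\theta_\delta)-\ell_\delta(\theta_0)\le-\frac{c_0}2|\Delta|^2+|\Delta|\sup_\Theta|\nabla(\ell_\delta-\ell)| .
$$

Hence $\Delta=O(r)$.

**(c)** From (13), $\nabla\ell_\delta(\theta_0)=J_\delta(H)$. Also $\nabla^2\ell(\theta_0)=-I$. Taylor's formula, the $C^2$ bound and (b) give

$$\nabla\ell_\delta(\hat\theta_\delta)=J_\delta(H)-I\Delta+O(r^2).$$

The left side vanishes unless $\hat\theta_\delta\in\partial\Theta$, in which case $|\Delta|\ge c_0$. Its norm is thus at most $c_0^{-2}|\Delta|^2\sup_\Theta|\nabla\ell_\delta|=O(r^2)$. So $\Delta=I^{-1}J_\delta(H)+O(r^2)$.

Now insert (9) and (10). For $\tau\ge1$,

$$E_\tau(H)=\frac1\tau\int_0^\infty q_H(v)\,dv+O(\tau^{-1}e^{-\lambda\tau}),$$

and the last term is $O(\kappa^2)$. This proves (c).

**(d)** The first claim is (R2). By (4), the quadratic variation of $\sqrt T M(H)$ is

$$\frac1T\int_0^T(H^\top SS^\top H)(z(t))\,dt=I+O(T^{-1/2}+\epsilon).$$

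Brownian stochastic integrals whose quadratic variations converge in probability to a constant matrix $I$ converge in law to $\mathcal N(0,I)$ [16, Chapter 1]. ∎

*Proof of the Corollary.* The first claim in (i) follows from (b). Parts (ii) and (iii) follow from (c) and (d).

For the second claim in (i), suppose that $\hat\theta_\delta\to\theta_0$ in probability. Then $\nabla\ell_\delta(\hat\theta_\delta)=0$ with probability tending to one. By (a) with $j=1$, this gradient converges in probability to $E_{\tau_0}(H)\ne0$, a contradiction. ∎

## 6. Proof of Theorem 2

Put $\varrho=T^{-1/2}+\epsilon^m$ and $\Delta=\tilde\theta-\theta_0$. From (9),

$$Y_\delta(h)=O(\varrho+\epsilon^2/\delta).\tag{14}$$

This bound contains no term of order $\delta$. The definition of $Y_\delta$ also gives the exact identity

$$
Y_\delta(h;\theta)=Y_\delta(h)-A_\delta(h,\theta)(\theta-\theta_0),\tag{15}
$$

where, by (6),

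$$
A_\delta(h,\theta):=\frac1T\int_0^Th(x(\underline t))^\top(aH_{\theta,\theta_0})(x(t))\,dt=\pi(h^\top aH_{\theta,\theta_0})+O(\eta).\tag{16}
$$

By (R3), estimates (14) and (16) hold for the supremum over the parameters when $h$ is $H_{\theta,\theta'}$, $H_\theta$, or a parameter derivative of these.

**Step 1: the pilot satisfies $\Delta=O(\varrho)$.** Define

$$
\xi=\sum_{j=0}^{j_T}4^{-j}\max_{\theta,\theta'}|Y_{2^{-j}}(H_{\theta,\theta'})|,
$$

$$
\omega_j=\max_\theta\big\|A_{2^{-j}}(H_{\theta,\theta_0},\theta)-\pi(H_{\theta,\theta_0}^\top aH_{\theta,\theta_0})\big\| .
$$

By (14), $\xi=O\big(\sum_j4^{-j}(\varrho+2^j\epsilon^2)\big)=O(\varrho)$. Moreover $\Lambda(\tilde\theta)\le\Lambda(\theta_0)\le\xi$. Choosing $\theta'=\theta_0$ in the $j$th term of $\Lambda(\tilde\theta)$ and using (15) gives

$$\big|A_{2^{-j}}(H_{\tilde\theta,\theta_0},\tilde\theta)\Delta\big|\le2\cdot4^j\xi .$$

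By (H4),

$$\Delta^\top\pi(H_{\tilde\theta,\theta_0}^\top aH_{\tilde\theta,\theta_0})\Delta=\pi(|F_{\tilde\theta}-F|_a^2)\ge c_0|\Delta|^2.$$

Therefore

$$(c_0-\omega_j)|\Delta|\le2\cdot4^j\xi\qquad(0\le j\le j_T).\tag{17}$$

Let $j_*$ be the largest integer with $2^{-j_*}\ge\max(T^{-1/2},\epsilon)$. Then $0\le j_*\le j_T$. For $j\le j_*$, (16) gives $\omega_j=O(2^{-j})$, so

$$\mathbf 1\{\omega_j>c_0/2\}\le(2\omega_j/c_0)^3=O(8^{-j}).$$

Apply (17) at the first $j\le j_*$ with $\omega_j\le c_0/2$, if there is one. This yields

$$
|\Delta|\le\frac{4\xi}{c_0}\Big(1+\sum_{j=1}^{j_*}4^j\,\mathbf 1\{\omega_{j-1}>c_0/2\}\Big)+\operatorname{diam}(\Theta)\,\mathbf 1\{\omega_{j_*}>c_0/2\}.
$$

The bracket is $O(1)$, because $\sum_j4^j8^{-j}<\infty$. The last term is $O(8^{-j_*})$, and $8^{-j_*}\le8\max(T^{-1/2},\epsilon)^3\le8\varrho$. Hence $\Delta=O(\varrho)$.

From now on $\delta=\delta_T$. By construction, $|\theta^*-\tilde\theta|\le\delta^2$.

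**Step 2: the case $\epsilon>\delta$.** Here $|\theta^*-\tilde\theta|\le\epsilon^2\le\varrho$, so $\theta^*-\theta_0=O(\varrho)$.

**Step 3: the case $\epsilon\le\delta$.** Now $\eta\le C\delta$, $\varrho\le C\delta$, $\kappa\eta\le C\epsilon^2$ and $\tau\ge1/\epsilon$. The two sampling steps cancel the leading bias:

$$|2E_{2\tau}(H)-E_\tau(H)|=\Big|\frac1\tau\int_\tau^{2\tau}q_H(v)\,dv\Big|\le Ce^{-\lambda/\epsilon}\le C'\epsilon^2 .$$

So (9) gives

$$\Gamma(\theta_0)=M(H)+O\big(\sqrt{\delta/T}+\epsilon^m\big).$$

Let $\delta'\in\{\delta,2\delta\}$. By (14), $\sup_\theta|\nabla_\theta Y_{\delta'}(H_\theta)|=O(\delta)$. With Step 1, this gives $Y_{\delta'}(H_{\tilde\theta})=Y_{\delta'}(H)+O(\delta\varrho)$. By (16), (4), (R3) and Step 1,

$$A_{\delta'}(H_{\tilde\theta},\tilde\theta)=I+O(\delta),\qquad \hat I=I+O(\delta).$$

Since $\delta\varrho\le\sqrt{\delta/T}+\epsilon^m$, identity (15) yields

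$$\Gamma(\tilde\theta)=M(H)-I\Delta+O\big(\sqrt{\delta/T}+\epsilon^m\big).$$

In particular $\Gamma(\tilde\theta)=O(\varrho)$.

Let $\Omega_1=\{\|\hat I-I\|\le c_0/2\}$. On this event $\hat I$ is invertible and $\|\hat I^{-1}-I^{-1}\|\le C\|\hat I-I\|$. Hence, on $\Omega_1$,

$$\hat I^{-1}\Gamma(\tilde\theta)=I^{-1}M(H)-\Delta+O\big(\sqrt{\delta/T}+\epsilon^m\big),\tag{18}$$

which is $O(\varrho)$. Also $\mathbf 1_{\Omega_1^c}\le2\|\hat I-I\|/c_0=O(\delta)$, so

$$|\theta^*-\tilde\theta|\,\mathbf 1_{\Omega_1^c}=O(\delta^3)=O(T^{-1/2}).$$

This proves $\theta^*-\theta_0=O(\varrho)$.

**Step 4: efficiency.** Suppose $T\to\infty$ and $\sqrt T\epsilon^m\to0$. Eventually $\epsilon\le T^{-1/4}\le\delta$, so Step 3 applies. We have $\mathbb P(\Omega_1)\to1$ and $\varrho/\delta^2\to0$. By (18), the correction is accepted with probability tending to one, and

$$\sqrt T(\theta^*-\theta_0)-I^{-1}\sqrt T\,M(H)\to0\quad\text{in probability}.$$

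Theorem 1(d) completes the proof. ∎

## 7. Proof of Theorem 3

The term $\epsilon^m$ comes from a failure of identifiability. At a given $\epsilon$, two systems with different homogenized parameters can generate the same process.

**The class.** Let $\mathcal U$ be a closed ball of small radius $r_0$ about $\bar\theta$, contained in the interior of $\Theta$. Take $\mathcal Y=\mathbb R/2\pi\mathbb Z$. For $s\in[0,1]$, put

$$\gamma_m(s)=\frac{\int_{\mathcal Y}\cos(my)\,e^{s\cos y}dy}{\int_{\mathcal Y}e^{s\cos y}dy}.$$

Expand the exponential in the numerator. Every term has a nonnegative integral, and the $m$th term contributes $2\pi(s/2)^m/m!$. For $m=1,2$ it follows that

$$s^m/(8e)\le\gamma_m(s)\le1 .$$

Let $\mathfrak C_m$ consist of the following systems, started at $z(0)=0$, with $W^1,W^2$ independent:

$$
\begin{aligned}
dx&=\big[F_\theta(x)+k(x)\big(\cos my-\gamma_m(s)\big)\big]dt+a(x)^{1/2}dW^1,\\
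dy&=-(\epsilon^{-2}s+\epsilon^{-1}s')\sin y\,dt+\epsilon^{-1}\sqrt2\,dW^2 .
\end{aligned}
$$

The indices $(\theta,k,s,s')$ range over:

- $\theta\in\mathcal U$;
- $k=0$, or $k=r_0(F_{\theta'}-F_{\bar\theta})/|\theta'-\bar\theta|$ with $\theta'\in\mathcal U\setminus\{\bar\theta\}$;
- $(s,s')\in([0,1]\times\{0\})\cup\{(0,1)\}$.

The class does not depend on $\epsilon$ or $T$. The frozen invariant density is proportional to $e^{s\cos y}$, and $\Phi=0$. So the homogenized coefficients are $F_\theta$ and $a$.

**The class is uniform.** The coefficients are bounded in $C^\infty$, the state space is compact, and the ellipticity constants are uniform. Proposition 4 below gives (H1)–(H3) uniformly.

The invariant densities of the homogenized diffusions are uniformly bounded above and below. For (H4) it therefore suffices to show that

$$\|F_{\theta'}-F_\theta\|_{L^2(dx)}\ge c|\theta'-\theta|\qquad(\theta\in\mathcal U,\ \theta'\in\Theta).$$

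By (H4) at $\bar\theta$, the derivative of $\theta\mapsto F_\theta\in L^2(dx)$ is injective at $\bar\theta$. This gives the inequality when both points lie in a fixed small ball about $\bar\theta$. For $\theta'$ outside that ball, it follows from (H4) at $\bar\theta$ and the triangle inequality, once $r_0$ is small enough.

**The correction $G$ vanishes for $m=2$.** Here $G=\Pi L_1\Psi$ and $L_1=-s'\sin y\,\partial_y$. If $s'=0$, then $G=0$. If $(s,s')=(0,1)$, then $\Psi=\frac14k(x)\cos2y$. So $G$ is a multiple of $\int_{\mathcal Y}\sin y\sin2y\,dy=0$.

**The term $\epsilon^m$.** Choose $\theta_1\in\mathcal U$ with $|\theta_1-\bar\theta|=r_0\gamma_m(\epsilon)$. Put $k=(F_{\theta_1}-F_{\bar\theta})/\gamma_m(\epsilon)$. Both $(\bar\theta,k,0,1)$ and $(\theta_1,k,\epsilon,0)$ index members of $\mathfrak C_m$. At the given $\epsilon$, both systems read

$$
dx=(F_{\bar\theta}+k\cos my)\,dt+a^{1/2}dW^1,\qquad dy=-\epsilon^{-1}\sin y\,dt+\epsilon^{-1}\sqrt2\,dW^2 .
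$$

The observations have the same law under the two systems. Under one of them, any given estimator therefore has risk at least

$$\tfrac12|\theta_1-\bar\theta|\ge r_0\epsilon^m/(16e).$$

**The term $T^{-1/2}$.** Take $k=0$ and parameters $\bar\theta,\theta_1$ at distance $c_1T^{-1/2}$, with $c_1\le r_0$. By Girsanov's theorem, the Kullback–Leibler divergence between the laws of $x$ is at most

$$\tfrac T2\sup_x|F_{\theta_1}-F_{\bar\theta}|_a^2\le Cc_1^2 .$$

For small $c_1$, Pinsker's inequality bounds their total variation distance by $1/2$. The two risks of any estimator then sum to at least $\frac12|\theta_1-\bar\theta|$.

The larger of the two lower bounds proves the theorem. ∎

## 8. Verification of the hypotheses, and examples

**Proposition 4.** *Suppose the coefficients of (1) belong to $\mathcal P$ and $\Pi f_0=0$.*

*(a) (H1) holds if $\mathcal X$ and $\mathcal Y$ are tori.*

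*(b) (H2) holds if $\mathcal Y$ is a torus, $g_0$ and $\beta$ are bounded with all their derivatives, and $\beta\beta^\top\ge c\,\mathrm{Id}$. It also holds if $g_0=-y$ and $\beta$ is constant.*

*(c) Given (H2), (H3) holds if $c\,\mathrm{Id}\le a\le C\,\mathrm{Id}$ and either $\mathcal X$ is a torus or $x\cdot F(x)\le C-c|x|^2$.*

*The conclusions are uniform over families satisfying these assumptions with common bounds.*

*Proof.* Part (a) is immediate.

(b) On the torus, Doeblin's theorem and parabolic regularity give $\lambda>0$ such that, for every $j$ and uniformly in $x$,

$$\|P_tu-\Pi u\|_{C^j(\mathcal Y)}\le C_je^{-2\lambda t}\|u\|_{C^j(\mathcal Y)} .$$

For derivatives in $x$, Duhamel's formula gives

$$\partial_x^\alpha P_tu=P_t\partial_x^\alpha u+\int_0^tP_{t-s}[\partial_x^\alpha,L_0]P_su\,ds .$$

Every term of the commutator contains at least one $y$-derivative and fewer than $|\alpha|$ derivatives in $x$. Split $P_{t-s}=\Pi+(P_{t-s}-\Pi)$ and use induction on $|\alpha|$. This shows that $\partial_x^\alpha P_tu$ converges in each $C^j(\mathcal Y)$ to a slow function, with error at most $C(1+t)^{|\alpha|}e^{-2\lambda t}(1+|x|)^q$. The convergence is locally uniform in $x$, so the limit is $\partial_x^\alpha\Pi u$. This proves (H2).

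In the Ornstein–Uhlenbeck case,

$$P_tu(x,y)-\Pi u(x)=\mathbb E\big[u(x,e^{-t}y+Z_t)-u(x,e^{-t}Z+Z_t)\big],$$

where $Z$ has the invariant law and $Z_t$ is an independent centred Gaussian with bounded covariance. Differentiation and the mean value theorem give (H2) with $\lambda=1$.

(c) Every function $(1+|x|^2)^q$, $q\ge1$, is a Lyapunov function for $\bar L$, and ellipticity gives minorization on compact sets. By Harris's theorem [17], the semigroup $\bar P_t$ converges exponentially in the corresponding weighted supremum norms. So $\psi=\int_0^\infty(\bar P_t\phi-\pi(\phi))\,dt$ solves the Poisson equation and grows at most polynomially. Interior elliptic estimates on balls of radius $(1+|x|)^{-q'}$, with $q'$ large, give polynomial bounds on each derivative. ∎

We now take the two examples of [1] in dimension one. Let $U\in\mathcal P$ satisfy $xU'(x)\ge cx^2-C$. Let $F_\theta=-\theta U'$, with $\theta_0>0$ interior to a compact interval $\Theta$.

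In both examples $a$ is constant and $\pi\propto e^{-2\theta_0U/a}$. We start each system from its Gibbs distribution, whose moments are bounded uniformly in $\epsilon$. Thus (H1) holds, Proposition 4 gives (H2) and (H3), and (H4) is immediate. We have $H=-U'/a$ and $I=\pi(U'^2)/a$. Integration by parts gives

$$\pi(H')=-\frac{2\theta_0}{a}I,\qquad b_1=-\frac{\theta_0\,\pi(U''^2)}{4I}<0 .$$

### Example 1: Langevin dynamics with small mass

Consider

$$dx=\epsilon^{-1}y\,dt,\qquad dy=-\big(\epsilon^{-2}y+\epsilon^{-1}\theta_0U'(x)\big)dt+\epsilon^{-1}\sqrt{2D}\,dW .$$

Here $\Phi=y$, $\Psi=0$, $a=2D$ and $G=0$. Since $P_v\Phi=e^{-v}y$, we get $q_h(v)=De^{-v}\pi(h')$. Hence

$$I^{-1}E_\tau(H)=-\theta_0\frac{1-e^{-\tau}}{\tau},\qquad b_0=0,\qquad b_{-1}=-\theta_0 .$$

For $U=x^2/2$, the leading bias of $\hat\theta_\delta$ is

$$-\theta_0\Big(\frac{\theta_0\delta}{2}+\frac{\epsilon^2}{\delta}\Big).$$

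Its smallest absolute value is $\sqrt2\,\theta_0^{3/2}\epsilon$, attained at $\delta=\epsilon\sqrt{2/\theta_0}$. So even optimally tuned subsampling leaves a bias of order $\epsilon$. The estimator $\theta^*$ has error $O(T^{-1/2}+\epsilon^2)$ without knowing $\epsilon$.

### Example 2: a two-scale potential

Let $V$ be smooth, periodic and nonconstant. Let $A>0$, and consider

$$dx=-\big(AU'(x)+\epsilon^{-1}V'(x/\epsilon)\big)dt+\sqrt{2D}\,dW,$$

with $y=x/\epsilon$ on the circle. Then $\rho\propto e^{-V/D}$, $L_0\Phi=V'$, and

$$L_1=-V'\partial_x-AU'\partial_y+2D\,\partial_x\partial_y .$$

With $K=\Pi(1+\Phi')=\Pi((1+\Phi')^2)$, the homogenized coefficients are $\theta_0=KA$ and $a=2DK$.

Put $c(v)=\Pi(\Phi P_v\Phi)$. Since $L_0$ is self-adjoint in $L^2(\rho)$ and $\Phi\ne0$ is centred, $c'(v)<0$ and $c(v)\to0$. Using $D\,\Pi(u')=\Pi(V'u)$, we find

$$
q_h(v)=\pi(h')\,\Pi\big(-V'P_v\Phi+2D(P_v\Phi)'\big)=\pi(h')\,\Pi(V'P_v\Phi)=\pi(h')\,c'(v).
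$$

Consequently

$$I^{-1}E_\tau(H)=\frac AD\cdot\frac{c(0)-c(\tau)}{\tau}>0,\qquad b_{-1}=\frac AD\,\Pi(\Phi^2)>0 .$$

At $\tau=0$ the first expression equals $A(1-K)$. This recovers the result of [2] that the estimator without subsampling converges to $A$ instead of $KA$.

By the Corollary, as $\epsilon,\delta\to0$ and $T\to\infty$, the estimator $\hat\theta_\delta$ is consistent if and only if $\delta/\epsilon^2\to\infty$. For $T\ge\epsilon^{-2}$, the step $\delta=\epsilon^{2/3}$ gives an error of exact order $\epsilon^{2/3}$, while $\delta=\epsilon$ gives $O(\epsilon)$. Thus $\epsilon^{2/3}$ is not the optimal step for the drift in the model for which it was proposed.

Finally, suppose $V$ is even, as is the cosine potential used in [2]. Then $\Phi$ is odd in $y$, $\Psi$ is even in $y$, and $L_1\Psi$ is odd in $y$. Since $L_2\Phi=0$, we get $G=0$, and Theorem 2 applies with $m=2$.
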